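\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\kk}{\mathbf k}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\bC}{\mathbf C}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
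\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\cF}{\mathscr F}\newcommand{\cN}{\mathscr N}\newcommand{\cO}{\mathscr O}
\newcommand{\cY}{\mathscr Y}\newcommand{\cZ}{\mathscr Z}

\title{RESTRICTIONS OF REGULAR NILPOTENT ELEMENTS TO ARBITRARY SUBALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a semisimple Lie algebra with adjoint group $\bG$, and let $\fa$ be a subalgebra of $\fg$. When $\fg$ is simple of type $A$ and $\fa$ is a truncated biparabolic subalgebra, Fauquant-Millet and Joseph proved that the second elements of certain adapted pairs for $\fa$ extend to regular nilpotent elements of $\fg^*$. They asked whether all regular elements of $\fa^*$ extend in this way, and what happens in other types. We prove that, in every type and for every subalgebra $\fa$ containing no non-zero ideal of $\fg$, \textit{every} regular element of $\fa^*$ extends to an element of \textit{every} regular orbit of $\fg^*$. The condition on $\fa$ is also necessary. This is deduced from a theorem having no hypothesis on $\fa$ or on $\xi\in\fa^*$: if $\cF$ is the set of extensions of $\xi$ to $\fg$, then $\cF$ meets every orbit of maximal dimension in the closure of $\bG\cF$. In particular $\xi$ has a regular nilpotent extension as soon as it has a regular extension and a nilpotent one.
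\end{abstract}

\section{Introduction.}

We work over an algebraically closed field $\kk$ of characteristic zero.

\subsection{The Problem.}\label{problem}

Let $\fg$ be a semisimple Lie algebra and $\bG$ its adjoint group. The Killing form identifies $\fg$ with $\fg^*$. Thus an element $y\in\fg$ defines a linear form $y|_{\mathfrak v}$ on each subspace $\mathfrak v$ of $\fg$. Given a subalgebra $\fa$ of $\fg$, let $\rho:\fg\to\fa^*$ be the restriction map, and for $\xi\in\fa^*$ set
$$\cF(\fa,\xi):=\rho^{-1}(\xi).$$
This is an affine space with direction $\fa^\perp$. We wish to know which $\bG$ orbits it meets.

The form $\xi$ is called regular if its stabilizer $\fa^\xi$ has the least possible dimension. Regular forms make up an open set $\fa^*_{reg}$. Let $\cN(\fa)\subset\fa^*$ be the set of common zeros of the homogeneous invariant polynomials of positive degree, and put $\cN(\fa)_{reg}=\cN(\fa)\cap\fa^*_{reg}$. By Kostant \cite{Ko}, each fibre of the quotient map $\chi:\fg\to\fg/\!/\bG$ contains exactly one regular orbit. For the zero fibre this is the regular nilpotent orbit $\cN(\fg)_{reg}$.

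A subalgebra $\fq$ is biparabolic if $\fq=\fp\cap\fp'$, with $\fp,\fp'$ parabolic and $\fp+\fp'=\fg$. Its truncation $\fq_\Lambda$ is the common kernel of the weights of the semi-invariants in $S(\fq)$. A pair $(h,\eta)\in\fq_\Lambda\times(\fq_\Lambda^*)_{reg}$ is adapted if $h\eta=-\eta$, and then $\eta\in\cN(\fq_\Lambda)_{reg}$. In type $A$, Joseph \cite{J} constructed a family of adapted pairs. The main theorem of Fauquant-Millet and Joseph \cite[Thm.~10.1]{FJ} states that for these pairs $\eta\in\rho(\cN(\fg)_{reg})$. The same paper leaves the following two questions open.

\medskip
(Q1) \cite[1.1]{FJ}. For $\fg$ semisimple, is $\cN(\fq_\Lambda)_{reg}$ contained in $\rho(\cN(\fg)_{reg})$?

(Q2) \cite[11.3]{FJ}. Is $\fa^*_{reg}$ contained in $\rho(\cN(\fg)_{reg})$, at least when $\fa$ is a proper truncated biparabolic subalgebra of $\mathfrak{sl}_n$?
\medskip

\noindent The second is answered in \cite[Thm.~11.3]{FJ} when $\fa=\fq_\Lambda$ has index one.

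\subsection{Regular Forms.}

We answer both questions positively. It turns out that the type of $\fg$, the biparabolic structure and the nilpotency of the orbit all play no role. The following is proved in \ref{regthm}.

\begin{thm}
Let $\fa$ be a subalgebra of $\fg$ and $\xi\in\fa^*_{reg}$. Then $\cF(\fa,\xi)$ meets every regular orbit of $\fg$ if and only if $\fa$ contains no non-zero ideal of $\fg$.
\end{thm}

For $\fg$ simple this covers all proper subalgebras, algebraic or not.

\subsection{Arbitrary Forms.}

If $\xi$ is singular, then $\bG\cF(\fa,\xi)$ may lie in a proper closed subset of $\fg$, which of course excludes some orbits. Our main theorem (\ref{main}) says that for the largest orbits there is no other obstruction.

\begin{thm}
Let $\fa$ be any subalgebra of $\fg$ and $\xi$ any element of $\fa^*$. Then $\cF(\fa,\xi)$ meets every orbit of maximal dimension in the closure of $\bG\cF(\fa,\xi)$. Moreover $\chi(\cF(\fa,\xi))$ is closed, and is the image of an affine subspace of a Cartan subalgebra.
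\end{thm}

As a consequence (\ref{maincor}) one has, for every subalgebra,
$$\rho(\cN(\fg)_{reg})=\rho(\cN(\fg))\cap\rho(\fg_{reg}).$$
For $\fa$ solvable we describe this set explicitly in \ref{solv}.

\subsection{Earlier Work.}

For $\fg$ simple and $\fa$ proper it is known that the image of a regular orbit is \textit{dense} in $\fa^*$. See Panyushev \cite{P}, and Liu \cite[9.1]{Li} for semisimple orbits. This concerns generic forms only, so it does not apply to a given element of $\cN(\fq_\Lambda)_{reg}$. The pairs $(\mathfrak{gl}_n,\mathfrak{gl}_{n-1})$ and $(\mathfrak{so}_n,\mathfrak{so}_{n-1})$ are understood in much more detail through the Gelfand-Zeitlin systems \cite{KW}, \cite{CE}.

For $\xi=0$ and $\fa$ algebraic, $\bG\fa^\perp$ is the image of the moment map of a cotangent bundle. Its closure and its image under $\chi$ were determined by Knop \cite{K1}, \cite{K2}. Losev \cite{Lo} studied the composition of $\chi$ with the moment map of an affine Hamiltonian variety. These works are the closest to our main theorem, and we use some of their tools. However neither passing to the closure nor applying $\chi$ distinguishes an orbit from its boundary, and (Q1), (Q2) turn on this distinction. Finally Benoist and Kobayashi \cite{BeK} gave several criteria for $\fa^\perp$ to contain a regular element. By \ref{maincor} these are also criteria for it to contain a regular nilpotent one.

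Our results are existence theorems. For the pairs of \cite{J}, the construction of \cite{FJ} gives in addition an explicit sum of root vectors and an element of the Weyl group, which our method does not provide.

\section{Outline of Proof.}

\subsection{Reduction to a Cone.}

We may replace $(\fa,\xi)$ by any pair $(\fc,\eta)$ whose fibre meets the same orbits. If $\dim\fc$ is minimal, the coadjoint orbit of $\eta$ is a product $V\times\cO$ of a symplectic vector space and a nilpotent orbit (Section \ref{red}). In particular $M=V\times\overline\cO$ is a cone.

\subsection{Two Parabolic Subalgebras.}

In Section \ref{loc} we find a parabolic subalgebra of $\fg$ whose intersection with $\fc$ is, up to its centre, the Lie algebra of a reductive group $\bK$. In Section \ref{mom} we study the moment map of $\bK$ on $M$, which gives a parabolic subalgebra of $\fk$. Together these define a closed set $Z$ containing $\bG\cF(\fc,\eta)$ (Section \ref{clo}).

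\subsection{Degeneration.}

Since $M$ is a cone, the problem lies in a one-parameter family whose special member is homogeneous. The key result, Proposition \ref{key}, provides a point of this member at which the nilpotent locus has the expected dimension. Near this point we find a nilpotent orbit of maximal dimension, and an openness argument transfers the result to all other orbits of that dimension (Section \ref{mainsec}).

\subsection{Regularity.}

It then remains to show that $Z=\fg$ when $\xi$ is regular and $\fa$ contains no non-zero ideal. This is done in Section \ref{regsec} with the help of a solvable polarization.

\section{The Basic Tools.}

\subsection{Parabolic Subgroups.}\label{par}

Groups are denoted by bold capitals and their Lie algebras by the corresponding Gothic letters. We write $\fz(\fl)$ for the centre of $\fl$.

Let $\bH$ be a connected reductive subgroup of $\bG$. The Killing form $(\ ,\ )$ of $\fg$ is non-degenerate on $\fh$ and identifies it with $\fh^*$. Let $\bL\bU$ be a Levi decomposition of a parabolic subgroup of $\bH$. We view characters of $\bL$ as elements of $\fz(\fl)$. The following facts are standard.

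\begin{enumerate}
\item[(a)] If $x\in\fl+\fu$ and $\ad x$ is invertible on $\fu$, then $u\mapsto ux$ is an isomorphism of $\bU$ onto $x+\fu$.
\item[(b)] If $X$ is a closed $\bL\bU$ stable subset of an $\bH$ variety, then the map from $\bH\times_{\bL\bU}X$ to that variety is proper. Hence $\bH X$ is closed.
\item[(c)] Let $\cO$ be a nilpotent orbit in $\fl$ and $D=\dim\cO+2\dim\fu$. Every $\bH$ orbit meeting $\fz(\fl)+\overline\cO+\fu$ has dimension at most $D$. Moreover $\cO+\fu$ meets an orbit of dimension $D$ \cite[Thm.~1.3]{LS}.
\end{enumerate}

\subsection{Highest Weight Functions.}\label{hw}

Let $F$ be a non-zero regular function on an $\bH$ variety $X$, such that the stabilizer of the line $\kk F$ is the parabolic subgroup $\bL\bU$. Its weight $\lambda\in\fz(\fl)$ has centralizer $\fl$ in $\fh$. Set $X_F=\{F\neq0\}$. For $x\in X_F$ define $\psi(x)\in\fh^*$ by $\psi(x)(z)=(zF)(x)/F(x)$. The next lemma is the basic step of the local structure theorem \cite{BLV}, in the form given by Knop \cite{K2}.

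\begin{lemma}
The map $\psi$ is $\bL\bU$ equivariant and $\bU\times\psi^{-1}(\lambda)\to X_F$ is an isomorphism. In particular $\bU$ acts freely on $X_F$.
\end{lemma}

\begin{proof}
Equivariance holds because $F$ is semi-invariant. The forms $\psi(x)$ and $\lambda$ agree on $\fl+\fu$, so $\psi(x)\in\lambda+\fu$. Now apply \ref{par}(a).
\end{proof}

\subsection{Derivations.}\label{der}

Call a derivation of the coordinate ring of an affine variety \textit{tangent} to a closed subset if it preserves the ideal of that subset. By Seidenberg \cite{S}, a derivation which preserves an ideal preserves its minimal primes. It is therefore tangent to each irreducible component of the zero set of that ideal.

\begin{lemma}
Let $u_1,\ldots,u_r$ be regular functions and $\partial_1,\ldots,\partial_r$ derivations with $\partial_iu_j=\delta_{ij}$. If all $\partial_i$ are tangent to a closed set $B$, then $B\cap\{u_1=\cdots=u_r=0\}$ is empty or has dimension at most $\dim B-r$.
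\end{lemma}

\begin{proof}
Since $\partial_1u_1=1$, the function $u_1$ vanishes identically on no component of $B$. The derivations $\partial_2,\ldots,\partial_r$ are tangent to $B\cap\{u_1=0\}$, and we conclude by induction.
\end{proof}

\subsection{Openness.}\label{open}

We use the following theorem of Chevalley \cite[13.1.3, 14.4.4]{EGA}. Let $\varphi:X\to Z$ be a dominant morphism of irreducible varieties, with $Z$ normal. The points of $X$ at which the fibre has local dimension $\dim X-\dim Z$ form an open set, and the image of this set is open in $Z$.

\section{Minimal Pairs.}\label{red}

This section adapts the reduction of Mackey and Duflo \cite{Du} to our problem.

\subsection{Equivalence.}\label{equiv}

Call two pairs $(\fa,\xi)$, $(\fc,\eta)$ \textit{equivalent} if $\bG\cF(\fa,\xi)=\bG\cF(\fc,\eta)$. Conjugate pairs are equivalent. Fix a pair $(\fc,\eta)$ for which $\dim\fc$ is minimal in its equivalence class. Let $\bC$ be the smallest closed subgroup of $\bG$ whose Lie algebra $\hat\fc$ contains $\fc$. It is connected, it normalizes each ideal of $\fc$, and $[\hat\fc,\hat\fc]=[\fc,\fc]$.

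Let $\fc_1$ be a subalgebra of $\fc$. If every extension of $\eta|_{\fc_1}$ to $\fc$ lies in $\bC\eta$, then $(\fc_1,\eta|_{\fc_1})$ is equivalent to $(\fc,\eta)$, and so $\fc_1=\fc$. We refer to this observation as \textit{minimality}.

\begin{lemma}
If $\mathfrak i$ is an ideal of $\fc$ and $\eta([\mathfrak i,\mathfrak i])=0$, then $\eta([\fc,\mathfrak i])=0$.
\end{lemma}

\begin{proof}
Let $\fc_1$ be the stabilizer of $\eta|_{\mathfrak i}$ in $\fc$. The extensions of $\eta|_{\fc_1}$ are the forms $\eta+x\eta$ with $x\in\mathfrak i$. For such $x$ one has $x^2\eta=0$. The nilpotent part $x_n$ of $x$ lies in $\hat\fc$ and acts on $\fc^*$ as the nilpotent part of the action of $x$. Hence $\exp(\ad x_n)\eta=\eta+x\eta$. By minimality $\fc_1=\fc$.
\end{proof}

\subsection{The Structure of a Minimal Pair.}\label{struct}

Let $\ff$ be the quotient of $\fc$ by the largest ideal contained in $\ker\eta$. We regard $\ff^*$ as a subspace of $\fc^*$; it contains $\eta$. Let $\fj$ be the radical of $\ff$ and $\fz$ its centre. By construction $\eta$ is injective on $\fz$. By Lemma \ref{equiv} every commutative ideal of $\ff$ lies in $\fz$.

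\begin{lemma}
One has $[\fj,\fj]\subset\fz$, and $\omega(v,v')=\eta([v,v'])$ is a symplectic form on $\fj/\fz$.
\end{lemma}

\begin{proof}
Let $\fj'$ be the largest nilpotent ideal of $\ff$. Its centre is $\fz$. If its nilpotency class were at least three, the last but one non-zero term of its descending central series would be a commutative ideal which is not central. Thus $[\fj',\fj']\subset\fz$, and $\omega$ is an $\ff$ invariant symplectic form on $\fj'/\fz$.

An isotropic submodule of $\fj'/\fz$ lifts to a commutative ideal and so is zero. Consequently $\fj'/\fz$ is an orthogonal sum of simple symplectic $\ff$ modules. On each of these $\fj$ acts by scalars, which vanish since $\omega$ is invariant. So $[\fj,\fj']\subset\fz$. As $[\fj,\fj]\subset\fj'$, the ideal $\fj$ is nilpotent and equals $\fj'$.
\end{proof}

\subsection{The Coadjoint Orbit.}\label{orbit}

Choose a Levi subalgebra $\fr$ of $\ff$ and an $\fr$ stable complement $V$ to $\fz$ in $\fj$, so that $\ff=\fr\oplus V\oplus\fz$. Let $\bR$ be the connected semisimple group of automorphisms of $\ff$ with Lie algebra $\ad\fr$. Then $\ad\ff$ is the Lie algebra of the algebraic group $\bR\ltimes\exp(\ad V)$. This group is therefore the image of $\bC$ in $\operatorname{Aut}\ff$.

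Let $\eta_0\in\ff^*$ agree with $\eta$ on $\fz$ and vanish on $\fr+V$. It is fixed by $\bR$. Extend elements of $\fr^*$ by zero on $\fj$, and elements of $V^*$ by zero on $\fr+\fz$. For $m=(v,o)\in V\times\fr^*$ set
$$\pi(m):=\exp(\ad v)(\eta_0+o)=\eta_0+\pi_1(m)+\pi_2(m).$$
Here $\pi_1(m)=-\omega(v,\cdot)\in V^*$, while $\pi_2(m)\in\fr^*$ is given by
$$\pi_2(m)(x)=\tfrac12\omega([x,v],v)+o(x).$$
Thus $\pi$ is a bijection of $V\times\fr^*$ onto the set of forms on $\ff$ which agree with $\eta$ on $\fz$. It follows that $\bC\eta=\pi(V\times\cO)$ for some $\bR$ orbit $\cO$ in $\fr^*$.

\begin{lemma}
The orbit $\cO$ is nilpotent.
\end{lemma}

\begin{proof}
We may assume that $\eta=\eta_0+o$. Identify $\fr^*$ with $\fr$. Let $\fr_1+\fu$ be a parabolic subalgebra of $\fr$ whose Levi factor $\fr_1$ is the centralizer of the semisimple part of $o$. The extensions to $\ff$ of $\eta|_{\fr_1+\fu+\fj}$ form the set $\eta_0+o+\fu$, which is a single $\bU$ orbit by \ref{par}(a). By minimality $\fr_1=\fr$.
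\end{proof}

Set $M=V\times\overline\cO$ and $M^\circ=V\times\cO$. The action $t\cdot(v,o)=(tv,t^2o)$ of $\kk^\times$ makes $M$ a cone, on which $\pi_i$ is homogeneous of degree $i$. We give $M$ the product Poisson structure. Then $M^\circ$ is symplectic, all Hamiltonian derivations are tangent to $M\setminus M^\circ$, and (with the appropriate sign conventions) $\pi_2$ is the moment map for $\bR$.

\section{A Parabolic Subalgebra in General Position.}\label{loc}

\subsection{Local Structure.}\label{locstr}

We need the following version of the local structure theorem \cite{BLV}, \cite{K2}. Here a \textit{punctured cone} in a module $W$ means an irreducible locally closed subset of $W\setminus\{0\}$ stable under $\kk^\times$.

\begin{lemma}
Let $\bH$ be as in \ref{par} and $X$ an $\bH$ stable punctured cone in a finite dimensional module. There exist a parabolic subgroup $\bL\bN$ of $\bH$, an $\bL$ stable punctured cone $X'\subset X$ and an element $\zeta\in\fz(\fl)$ with the following properties.
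\begin{enumerate}
\item[(i)] $\bN X'$ is dense in $X$, and $[\bL,\bL]$ acts trivially on $X'$.
\item[(ii)] For $w\in X'$, the stabilizer of $\kk w$ in $\bL\bN$ lies in $\bL$.
\item[(iii)] $\fh^\zeta=\fl$, and $\zeta$ vanishes on the stabilizer in $\fl$ of each $w\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[\bH,\bH]$ acts trivially on $X$, take $\bL=\bH$, $X'=X$ and $\zeta=0$. Otherwise some linear function $F$, non-zero on $X$, spans a line whose stabilizer is a proper parabolic subgroup $\bL_1\bN_1$. Define $\lambda$ and $\psi$ as in \ref{hw}. The map $\psi$ is invariant under $\kk^\times$. So $X_1=\psi^{-1}(\lambda)$ is an $\bL_1$ stable punctured cone, and $\bN_1X_1=X_F$.

Take $w\in X_1$. The stabilizer of $\kk w$ in $\bL_1\bN_1$ fixes $\lambda$, hence lies in $\bL_1$. Moreover $\lambda=\psi(w)$ vanishes on the stabilizer of $w$ in $\fh$. By induction on the dimension of the group, the pair $(\bL_1,X_1)$ admits data $\bL\bN_2$, $X'$, $\zeta_2$ as in the statement. Take $\bN=\bN_2\bN_1$ and $\zeta=\zeta_2+t\lambda$, with $t\in\kk$ generic.
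\end{proof}

\subsection{The Group $\bK$.}\label{K}

\begin{prop}
After conjugating $(\fc,\eta)$, one can find a parabolic subgroup $\bP=\bL\bN$ of $\bG$, an element $\zeta\in\fz(\fl)$ and a $\bC$ invariant form $\theta$ on $\hat\fc$ such that the identity component $\bK$ of $\bL\cap\bC$ satisfies
\begin{enumerate}
\item[(i)] $\fp\cap\hat\fc=\fk\supset[\fl,\fl]$. In particular $\bK$ is reductive.
\item[(ii)] $\fg=\fp+\fg^{\bK}+\hat\fc$.
\item[(iii)] $\fg^\zeta=\fl$, and $\zeta|_\fk$ is a multiple of $\theta|_\fk$.
\end{enumerate}
\end{prop}

\begin{proof}
By Chevalley's theorem $\bC$ is the stabilizer of a line $\kk w$ in some $\bG$ module. Apply Lemma \ref{locstr} to $X=\kk^\times\bG w$. After conjugation we may suppose that $w$ is a general point of $X'$. Let $\theta$ be the weight of $\hat\fc$ on $w$. Then (i) and (iii) follow from the lemma.

The group $\bL$ acts on the span of $X'$ through a torus. Being general, $w$ has a non-zero component in each weight space of this span. Hence $\bK$ acts on the span by scalars. By generic smoothness and $\bN$ equivariance we also have $T_wX=\fn w+T_wX'$. Now pass to projective space, where the tangent space to the orbit of $\kk w$ is $\fg/\hat\fc$. We find that $\fg/\hat\fc$ is the sum of the image of $\fn$ and of a subspace fixed pointwise by $\bK$. As $\bK$ is reductive, this gives (ii).
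\end{proof}

\subsection{The Action of $\bK$ on $M$.}\label{KM}

Set $\fl_0=\fp\cap\fc$. Since $[\hat\fc,\hat\fc]\subset\fc$, one has
$$[\fl,\fl]\subset\fl_0\subset\fk\subset\fl.$$
By Mostow's conjugacy theorem we may choose $\fr$ in \ref{orbit} so that the image of $\bK$ in $\operatorname{Aut}\ff$ lies in $\bR$. Let $\delta:\fk\to\fr$ be the resulting homomorphism. Then $\bK$ acts on $M$, with moment map
$$\mu:M\to\fk^*=\fk,\qquad \mu(m)=\pi_2(m)\circ\delta,$$
homogeneous of degree two. The image in $\ff$ of an element $x\in\fl_0$ lies in $\delta(x)+\fz$. Therefore
\begin{equation}\label{restr}
\pi_1(m)|_{\fl_0}=0,\qquad\pi_2(m)|_{\fl_0}=\mu(m)|_{\fl_0}.
\end{equation}
A nilpotent form on $\fr$ vanishes on its own stabilizer. So the formula for $\pi_2$ gives
\begin{equation}\label{star}
(\mu(m),x)=0\quad\text{whenever $x\in\fk$ lies in the stabilizer of $m\in M$.}
\end{equation}

\section{The Moment Map on the Cone.}\label{mom}

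\subsection{The Cross-Section.}\label{cross}

Among the centralizers in $\fk$ of the semisimple parts of the elements of $\mu(M^\circ)$, choose one, $\fk_1$, of least dimension. Let $\bK_1$ be the corresponding Levi subgroup and $\fz_1=\fz(\fk_1)$. Let $\fk_1^\bullet$ be the set of $x\in\fk_1$ for which $\ad x$ is invertible on $\fk/\fk_1$.

We use the cross-section theorem of Guillemin and Sternberg, whose algebraic version is recalled in \cite[2.3]{Lo}. It states that $M^\circ\cap\mu^{-1}(\fk_1^\bullet)$ is a smooth symplectic subvariety, that $\mu$ restricts to a moment map for $\bK_1$ on it, and that $\bK S$ is dense in $M$ for each of its connected components $S$. Fix such an $S$. It is stable under $\bK_1\times\kk^\times$.

Let $\sigma:M\to\fz_1$ and $\varepsilon:M\to[\fk_1,\fk_1]$ be the orthogonal projections of $\mu$. For $s\in S$ the centralizer of the semisimple part of $\mu(s)$ lies in $\fk_1$, and so equals $\fk_1$. Hence $\mu(s)=\sigma(s)+\varepsilon(s)$ is the Jordan decomposition. As $S$ is irreducible, $\varepsilon(S)$ is dense in the closure of a nilpotent orbit $\cO_1$ of $\fk_1$.

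Let $\fz_0$ consist of the elements of $\fz_1$ acting trivially on $S$, and set $E_1=\fz_1\cap\fz_0^\perp$. By \eqref{star} one has $\sigma(S)\subset E_1$. For a torus action the generic stabilizer is the kernel. So the differential of the moment map $\sigma|_S$ has generic rank $\dim\fz_1/\fz_0$, and $\sigma(S)$ contains a dense open subset of $E_1$.

\subsection{The Key Proposition.}\label{key}

\begin{prop}
There exist a parabolic subalgebra $\fk_1+\fu_1$ of $\fk$, with Levi factor $\fk_1$, and a point $m_0\in M^\circ$ such that
\begin{enumerate}
\item[(i)] $\mu(M)\subset\bK(E_1+\overline{\cO}_1+\fu_1)$.
\item[(ii)] $\mu(m_0)\in\cO_1+\fu_1$.
\item[(iii)] If $\ft$ is a subspace of $\fz_1$ with $\ft\cap\fz_0=0$, then $\ft+\fu_1$ meets the stabilizer of $m_0$ trivially.
\end{enumerate}
\end{prop}

Assertion (i) holds for every choice of $\fu_1$, by \ref{cross} and \ref{par}(b). The rest is proved in \ref{weight}--\ref{flow}.

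\subsection{Choice of a Weight.}\label{weight}

There are finitely many parabolic subgroups of $\bK$ with Levi factor $\bK_1$. For each of them the semi-invariants in $\kk[M]$ span a finitely generated algebra, by the theorem of Had\v ziev and Grosshans \cite{G}. Fix finite sets of semi-invariant generators for these algebras. Their weights form a finite subset of $\fz_1$.

Since $\fz_0$ is the Lie algebra of a torus, the characters of $\bK_1$ lying in $E_1$ are Zariski dense in $E_1$. So we can choose a character $\nu\in\sigma(S)$ which \textit{lies in no proper subspace of $E_1$ spanned by weights of generators}. Its centralizer in $\fk$ is $\fk_1$. Let $W$ be the simple $\bK$ module with extreme weight $\nu$, and $w\ne0$ a vector of that weight. The stabilizer of $\kk w$ is a parabolic subgroup $\bQ=\bK_1\bU_1$. This defines $\fu_1$.

Let $X$ be the closure of $\bU_1S$ in $M$. It is irreducible, it is stable under $\bQ\times\kk^\times$, and
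$$\mu(X)\subset E_1+\overline\cO_1+\fu_1.$$
By \ref{par}(a), $M^\circ\cap\mu^{-1}(\fk_1^\bullet+\fu_1)$ is isomorphic to $\bU_1\times(M^\circ\cap\mu^{-1}(\fk_1^\bullet))$. Thus $\bU_1S$ is open in $\mu^{-1}(\fk_1+\fu_1)$, and \textit{$X$ is an irreducible component of $\mu^{-1}(\fk_1+\fu_1)$}.

\subsection{A Semistable Point.}\label{semi}

The next lemma exchanges the value $\nu$ of the moment map for the stability condition $\nu$. The idea is familiar from the theory of quiver varieties; see for example \cite{CV}.

\begin{lemma}
There exist $m_1\in X$, an integer $n>0$ and a $\bQ$ semi-invariant $F\in\kk[M]$ of weight $n\nu$ such that $\sigma(m_1)=0$ and $F(m_1)\neq0$.
\end{lemma}

\begin{proof}
Take $s\in S$ with $\sigma(s)=\nu$. We first show that the closure of $\bK(s,w)$ in $M\times W$ does not meet $M\times\{0\}$.

Suppose it does. By the Hilbert-Mumford criterion \cite[Thm.~1.4]{Ke}, there is a one-parameter subgroup $\gamma$ of $\bK$ such that, as $t\to0$, $\gamma(t)s$ has a limit $m$ and $\gamma(t)w$ tends to $0$. This property persists if $\gamma$ is conjugated inside the parabolic subgroup which it defines. That subgroup shares a maximal torus with $\bQ$, so we may assume that $\gamma$ takes values in $\bQ$. Then $m\in X$ and $\sigma(m)=\nu$.

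Let $h\in\fk_1+\fu_1$ be the infinitesimal generator of $\gamma$ and $h_1$ its component in $\fk_1$. As $\gamma(t)w\to0$, we have $(\nu,h_1)>0$. On the other hand $h$ stabilizes $m$, and so commutes with $\mu(m)$. Hence $h_1$ commutes with the nilpotent element $\varepsilon(m)$, and is orthogonal to it. This gives $(\mu(m),h)=(\nu,h_1)>0$, contradicting \eqref{star}.

By \ref{par}(b), the set $\widehat X=\bK(X\times\kk w)$ is closed in $M\times W$. The algebra $A=\kk[\widehat X]^{\bK}$ is a finitely generated domain, bigraded by the degree $a$ on $M$ and the degree $n$ on $W$. By the above, some invariant vanishes on $M\times\{0\}$ but not at $(s,w)$. Thus a finite set of non-zero bihomogeneous generators of $A$ contains one with $n>0$. Among these let $f$ have the least ratio $\kappa=a/n$.

Now $a-\kappa n$ defines a non-negative grading of $A$, and $f$ has degree zero. Compose the projection of $A$ onto its degree zero subalgebra with a character of that subalgebra not vanishing on $f$. We obtain a point of $\operatorname{Spec}A$ at which $f\neq0$ and all elements of bidegree $(a,0)$, $a>0$, vanish. The quotient map $\widehat X\to\operatorname{Spec}A$ is surjective, so this point is the image of some $(m_1,cw)\in X\times\kk w$.

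All homogeneous invariants of $\fk$ of positive degree vanish at $\mu(m_1)$. Therefore $\mu(m_1)$ is nilpotent, that is $\sigma(m_1)=0$. Finally extend $f$ to a bihomogeneous invariant on $M\times W$ and set $F=f(\cdot,w)$.
\end{proof}

\subsection{Moving off the Boundary.}\label{flow}

The point $m_1$ need not lie in $M^\circ$, and $\varepsilon(m_1)$ need not lie in $\cO_1$. We now correct both defects.

Some monomial of weight $n\nu$ in the generators chosen for $\bQ$ is non-zero at $m_1$. A generator which is non-zero at $m_1$ does not vanish identically on $S$, so its weight lies in $E_1$. By the choice of $\nu$ these weights span $E_1$. Hence there are $\bQ$ semi-invariants $F_1,\ldots,F_r$, non-zero at $m_1$, whose weights $\nu_1,\ldots,\nu_r$ form a basis of $E_1$. Choose $x_1,\ldots,x_r\in\fz_1$ with $(\nu_i,x_j)=\delta_{ij}$.

For $x\in\fk$ write $\mu_x=(\mu(\cdot),x)$. The Poisson bracket with $\mu_x$ is, up to sign, the action of $x$. We work in the affine open set where $FF_1\cdots F_r\neq0$. There the derivations $\partial_i=\pm F_i^{-1}\{F_i,\cdot\}$ satisfy
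$$\partial_i\mu_{x_j}=\delta_{ij},\qquad \partial_i\mu_x=0\quad\text{for }x\in[\fk_1,\fk_1]+\fu_1.$$
Since $X$ is a component of the zero set of the $\mu_x$, $x\in\fu_1$, the $\partial_i$ are tangent to $X$ (\ref{der}). They are tangent to $M\setminus M^\circ$ and they annihilate the coordinates of $\varepsilon$. So they are also tangent to
$$B=\{m\in X\mid m\notin M^\circ\ \text{or}\ \varepsilon(m)\in\overline\cO_1\setminus\cO_1\},$$
which is a proper closed subset of $X$.

On $X$ the condition $\sigma=0$ amounts to the $r$ equations $\mu_{x_j}=0$. Thus $X\cap\{\sigma=0\}$ has dimension at least $\dim X-r$ at $m_1$. By Lemma \ref{der}, within our open set, $B\cap\{\sigma=0\}$ has smaller dimension. We conclude that there is a point $m_0\in X\setminus B$ with $\sigma(m_0)=0$ at which $F$ and the $F_i$ are non-zero. This proves \ref{key}(ii).

Suppose that $z+u$, with $z\in\ft$ and $u\in\fu_1$, stabilizes $m_0$. Evaluating $(z+u)F_i$ at $m_0$ gives $(\nu_i,z)=0$ for all $i$. So $z\in\fz_0$, whence $z=0$. Then $u=0$, by Lemma \ref{hw} applied to $F$. This proves \ref{key}(iii).

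\section{An Upper Bound.}\label{clo}

\subsection{The Variety $Z$.}\label{Z}

Set $\fl_1=\fk_1+\fz(\fl)$ and $\fu=\fu_1+\fn$. Then $\fp_1=\fl_1+\fu$ is a Levi decomposition of a parabolic subalgebra of $\fg$, and $\cO_1$ is a nilpotent orbit of $\fl_1$. Since $\fl_0\supset[\fl,\fl]$, we have $\fl\cap\fl_0^\perp\subset\fz(\fl)$. Put
$$E=E_1+(\fl\cap\fl_0^\perp)\subset\fz(\fl_1),\qquad d=\dim E,\qquad D=\dim\cO_1+2\dim\fu.$$
The forms $\eta_0|_{\fl_0}$ and $\theta|_{\fl_0}$ are $\bK$ invariant, so vanish on $[\fl,\fl]$. Choose $\lambda_0,\lambda_1\in\fz(\fl)$ which respectively extend them. By \ref{par}(b) the following sets are closed:
\begin{align*}
Z&=\bG(\lambda_0+E+\overline\cO_1+\fu),\\
Z^+&=\{(s,y)\in\kk\times\fg\mid y\in\bG(\lambda_0+s\lambda_1+E+\overline\cO_1+\fu)\}.
\end{align*}

\begin{lemma}
If $y\in\fp$ agrees on $\fl_0$ with an element of $\bC\eta+s\theta$, then $(s,y)\in Z^+$.
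\end{lemma}

\begin{proof}
By \eqref{restr} there is $m\in M^\circ$ with $y\in\lambda_0+s\lambda_1+\mu(m)+(\fl\cap\fl_0^\perp)+\fn$. The group $\bK$ fixes $\fz(\fl)$ and normalizes $\fn$. So it suffices to apply Proposition \ref{key}(i).
\end{proof}

\subsection{The Inclusion.}\label{incl}

For $\eta=0$ the next result is due to Knop \cite{K1}, \cite{K2}. The parameter $s$ plays the part of his passage to an affine cone.

\begin{prop}
$\bG\cF(\fc,\eta)\subset Z$.
\end{prop}

\begin{proof}
Let $Y^+$ be the inverse image of $\bC\eta$ under the linear surjection $\kk\times\fg\to\fc^*$, $(s,y)\mapsto y|_\fc-s\theta|_\fc$. It is irreducible and $\bC$ stable. It is enough to show that
$$\Phi:\bG\times Y^+\to\kk\times\fg,\qquad (g,s,y)\mapsto(s,gy),$$
takes a dense subset into $Z^+$. For then all its values lie in $Z^+$, and we may put $s=0$.

Let $\bG^{\bK}$ be the centralizer of $\bK$. By Proposition \ref{K}(ii), $\bP\bG^{\bK}\bC$ contains an open neighbourhood $\Omega$ of the identity. Let $T$ be the set of $(g,s,y)\in\Omega\times Y^+$ with $gy\in\fp$. For such a point write $g=pzc$ accordingly. Then $zcy$ lies in $\fp$ and agrees with $cy$ on $\fl_0$. Thus Lemma \ref{Z} gives $\Phi(T)\subset Z^+$. It remains to show that $\bG T$ is dense in $\bG\times Y^+$, where $\bG$ acts by left multiplication on the first factor.

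Take $m\in M^\circ$ and write $\zeta|_{\fl_0}=a\theta|_{\fl_0}$. For $t\in\kk$, the form $\pi(m)+ta\theta$ on $\fc$ and the form $\lambda_0+\mu(m)+t\zeta$ on $\fp$ agree on $\fp\cap\fc$. Let $y$ be a common extension. Then $y\in\lambda_0+\mu(m)+t\zeta+\fn$, and $(1,ta,y)\in T$. Since $\fg^\zeta=\fl$, we can choose $t$ so that $\ad y$ is invertible on $\fg/\fp$. The action map $\bG\times\fp\to\fg$ is then smooth at $(1,y)$. By base change, $\bG\times T\to\bG\times Y^+$ is smooth at $(1,(1,ta,y))$. Its image is therefore dense.
\end{proof}

\section{Main Theorem.}\label{mainsec}

\subsection{Statement.}\label{main}

\begin{thm}
Let $\fa$ be a subalgebra of a semisimple Lie algebra $\fg$, let $\xi\in\fa^*$ and set $\cF=\cF(\fa,\xi)$. There exist a parabolic subalgebra with Levi decomposition $\fl_1+\fu$, a nilpotent orbit $\cO_1$ of $\fl_1$ and an affine subspace $\lambda_0+E$ of $\fz(\fl_1)$ such that
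\begin{enumerate}
\item[(i)] The closure of $\bG\cF$ is $Z=\bG(\lambda_0+E+\overline\cO_1+\fu)$.
\item[(ii)] The maximal dimension of an orbit in $Z$ is $D=\dim\cO_1+2\dim\fu$, and $\cF$ meets every orbit of dimension $D$ in $Z$.
\item[(iii)] $\chi(\cF)=\chi(\lambda_0+E)$. This set is closed, and each of its points is the image of an orbit of dimension $D$ meeting $\cF$.
\end{enumerate}
\end{thm}

We may replace $(\fa,\xi)$ by an equivalent minimal pair $(\fc,\eta)$. The required data are then those of \ref{Z}. The proof occupies \ref{family}--\ref{end}.

\subsection{The Family.}\label{family}

Define
\begin{align*}
\cY&=\{(\tau,m,y)\in\kk\times M^\circ\times\fg\ \mid\ y|_\fc=\tau^2\eta_0+\tau\pi_1(m)+\pi_2(m)\},\\
\cZ&=\{(\tau,y)\in\kk\times\fg\ \mid\ y\in\bG(\tau^2\lambda_0+E+\overline\cO_1+\fu)\}.
\end{align*}
The variety $\cY$ is isomorphic to $\kk\times M^\circ\times\fc^\perp$, so is smooth and irreducible. The variety $\cZ$ is closed and irreducible, and $\dim\cZ\leq 1+d+D$. Both are stable under $\kk^\times$, acting by $\tau\mapsto t\tau$, $m\mapsto t\cdot m$, $y\mapsto t^2y$.

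If $(\tau,m,y)\in\cY$ and $\tau\neq0$, then $\tau^{-2}y$ restricts to $\pi(\tau^{-1}\cdot m)\in\bC\eta$. Hence $\tau^{-2}y\in\bG\cF\subset Z$, by Proposition \ref{incl}. By density we obtain a $\bG\times\kk^\times$ equivariant morphism
$$\varphi:\bG\times\cY\to\cZ,\qquad(g,\tau,m,y)\mapsto(\tau,gy).$$
The slice $\tau=1$ of $\cZ$ is $Z$, and that of the image of $\varphi$ is $\bG\cF$.

Let $\cY_0\subset\cY$ be the closed set where $\tau=0$ and $y$ is nilpotent. It is a fibre of the map $(\tau,m,y)\mapsto(\tau,\chi(y))$. Since $\chi(y)\in\chi(\tau^2\lambda_0+E)$, the image of this map has dimension at most $1+d$. Therefore
\begin{equation}\label{lower}
\text{every component of $\cY_0$ has dimension at least $b:=\dim\cY-1-d$.}
\end{equation}

\subsection{A Transversal Point.}\label{transv}

Let $\fu^-$ be the nilradical opposite to $\fu$. Write $y=y^-+y^0+y^+$ according to the decomposition $\fg=\fu^-\oplus\fl_1\oplus\fu$.

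Take $m_0$ as in Proposition \ref{key}. By \eqref{restr}, the form $\pi_2(m_0)$ on $\fc$ and the form $\mu(m_0)$ on $\fp$ have a common extension $y_0$. Then $y_0\in\mu(m_0)+\fn\subset\cO_1+\fu$. Thus $x_0=(0,m_0,y_0)$ is a point of $\cY_0$, with $y_0^-=0$ and $e:=y_0^0\in\cO_1$.

\begin{lemma}
At $x_0$ the set $\cY_0\cap\{y^-=0\}$ has dimension at most $b-\dim\fu$. Consequently $\cY_0$ has dimension $b$ at all its points near $x_0$.
\end{lemma}

\begin{proof}
Let $\ft$ be a complement to $\fz_0\cap\fl_0$ in $\fz_1\cap\fl_0$, and $\ft'$ a complement to $\fz(\fl)\cap\fl_0$ in $\fz(\fl)$. Because $\fl_0$ contains $[\fl,\fl]$, we have $\fl_0=(\fz_1\cap\fl_0)\oplus(\fk\cap\fz_1^\perp)$ and $\fl=\fl_0\oplus\ft'$. So the restriction map $E\to\fl_0^*$ has an image of dimension $\dim\ft$ and a kernel of dimension $\dim\ft'$. It follows that
$$\mathfrak v=(\ft+\fu_1)\oplus(\ft'+\fn)$$
is a subspace of $\fz(\fl_1)+\fu$ of dimension $d+\dim\fu$.

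We claim that the map $\cY\to\kk\times\mathfrak v^*$, $(\tau,m,y)\mapsto(\tau,y|_{\mathfrak v})$, is smooth at $x_0$. Since $\ft+\fu_1\subset\fl_0$, the restriction of $y$ to $\ft+\fu_1$ is that of $\tau^2\eta_0+\mu(m)$. As a function of $m$ this is a submersion at $m_0$, because $M^\circ$ is symplectic and $\ft+\fu_1$ meets the stabilizer of $m_0$ trivially. Next, $(\ft'+\fn)\cap\fc=0$. So by adding elements of $\fc^\perp$ to $y$ we can alter its restriction to $\ft'+\fn$ at will, without changing $\tau$, $m$ or its restriction to $\ft+\fu_1$. This proves the claim.

The zero fibre of this map thus has dimension $b-\dim\fu$ at $x_0$. It contains $\cY_0\cap\{y^-=0\}$, since a nilpotent element of $\fp_1$ is orthogonal to $\fz(\fl_1)+\fu$. This gives the first assertion. The condition $y^-=0$ consists of $\dim\fu$ equations, so the second assertion follows from the first and \eqref{lower}.
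\end{proof}

\subsection{A Nilpotent Orbit of Dimension $D$.}\label{nilp}

\begin{lemma}
Every neighbourhood of $x_0$ in $\cY_0$ contains a point $(0,m,y)$ with $\dim\bG y=D$.
\end{lemma}

\begin{proof}
By \ref{par}(c), applied to $\fl_1+\fu^-$, there is $f\in\fu^-$ with $\dim\bG(e+f)=D$. Let $\gamma$ be a one-parameter subgroup of the centre of $\bL_1$ having positive weights on $\fu^-$. The maps $t\mapsto\gamma(t)|_{\fu^-}$ and $t\mapsto\gamma(t)^{-1}|_\fu$ extend by zero to $t=0$. Consider
$$\Gamma=\{(t,(0,m,y))\in\kk\times\cY_0\mid y^-=\gamma(t)f\}.$$
By \eqref{lower}, a component $\Gamma_1$ of $\Gamma$ through $(0,x_0)$ has dimension at least $1+b-\dim\fu$. By Lemma \ref{transv}, $t$ is not identically zero on $\Gamma_1$.

The expression $f+y^0+\gamma(t)^{-1}y^+$ defines a morphism $\Gamma_1\to\fg$. It takes the value $e+f$ at $(0,x_0)$, and it equals $\gamma(t)^{-1}y$ when $t\neq0$. By semicontinuity $\dim\bG y\geq D$ on a dense open subset of $\Gamma_1$. The reverse inequality holds on all of $\cZ$, by \ref{par}(c).
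\end{proof}

\subsection{End of Proof.}\label{end}

By Lemmas \ref{transv} and \ref{nilp} there is a point $x_1=(0,m,y_1)\in\cY_0$ at which $\cY_0$ has dimension $b$ and for which $\dim\bG y_1=D$. The fibre of $\varphi$ through $(1,x_1)$ projects to $\cY_0$, and the non-empty fibres of this projection are cosets of the stabilizer of $y_1$. So its dimension at $(1,x_1)$ is at most
$$b+\dim\bG-D=\dim(\bG\times\cY)-(1+d+D)\leq\dim(\bG\times\cY)-\dim\cZ.$$
Hence $\varphi$ is dominant and equality holds.

As $\bG\times\cY$ is smooth, $\varphi$ lifts equivariantly to the normalization $\cZ'$ of $\cZ$. By \ref{open}, the image of this lift contains an open set $\mathscr U$ which is stable under $\bG\times\kk^\times$ and contains a point above $(0,y_1)$.

Let $\cZ'_0\subset\cZ'$ be the inverse image of $\{0\}\times\cN(\fg)$. We claim that it is irreducible, of dimension at most $D$. Indeed the $\bP_1$ variety
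$$\{(\tau,y)\mid y\in\tau^2\lambda_0+E+\overline\cO_1+\fu\}$$
has normalization $\mathscr A=\kk\times E\times\cO_1'\times\fu$, where $\cO_1'$ is the normalization of $\overline\cO_1$. The normal variety $\bG\times_{\bP_1}\mathscr A$ maps properly onto $\cZ$, hence onto $\cZ'$. The inverse image of $\cZ_0'$ is $\bG\times_{\bP_1}(\{0\}\times\{0\}\times\cO_1'\times\fu)$, which is irreducible of dimension $D$. This proves the claim. Since $\mathscr U$ meets $\cZ'_0$, we obtain
\begin{equation}\label{small}
\dim(\cZ'_0\setminus\mathscr U)<D.
\end{equation}

We finish with the associated cone argument of Borho and Kraft \cite{BoK}. Take $y\in Z$ with $\dim\bG y=D$, and let $z\in\cZ'$ lie above $(1,y)$. Suppose that $z\notin\mathscr U$. Then the closure $\Sigma$ of $(\bG\times\kk^\times)z$ is disjoint from $\mathscr U$. It is irreducible of dimension $D+1$. Its image in $\cZ$ is closed and $\kk^\times$ stable, so contains $(0,0)$. Hence $\Sigma\cap\{\tau=0\}$ is non-empty, of dimension $D$. A homogeneous invariant $p$ of degree $i$ on $\fg$ coincides on $\Sigma$ with $\tau^{2i}p(y)$. Thus $\Sigma\cap\{\tau=0\}\subset\cZ'_0$, contradicting \eqref{small}. Therefore $z\in\mathscr U$, and so $y\in\bG\cF$.

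The orbits of dimension $D$ form an open subset of $\cZ$, which contains $(0,y_1)$ and is $\kk^\times$ stable. It therefore meets the slice $\tau=1$. As $Z$ is irreducible, the orbits of dimension $D$ are dense in $Z$. This proves (i) and (ii).

Finally $\chi(Z)=\chi(\lambda_0+E)$, and this is closed because $\chi$ is finite on a Cartan subalgebra. Take $\lambda\in\lambda_0+E$ and $x\in\cO_1+\fu$ with $\dim\bG x=D$. For generic $t$ the orbit of $t\lambda+x$ has dimension $D$. So does that of $\lambda+t^{-1}x$, which lies in $Z$ and has image $\chi(\lambda)$. Now (iii) follows from (ii), and the theorem is proved.

\subsection{Regular Orbits.}\label{maincor}

\begin{cor}
Let $\fa$ be a subalgebra of $\fg$, let $\xi\in\fa^*$ and let $\Theta$ be a regular orbit of $\fg$. Then $\xi\in\rho(\Theta)$ if and only if
\begin{enumerate}
\item[(a)] $\cF(\fa,\xi)$ contains a regular element, and
\item[(b)] every $\bG$ invariant polynomial vanishing on $\cF(\fa,\xi)$ vanishes on $\Theta$.
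\end{enumerate}
In particular $\rho(\Theta)=\rho(\overline\Theta)\cap\rho(\fg_{reg})$. Moreover $\cF(\fa,\xi)$ meets every regular orbit if and only if $\fg^y\cap\fa=0$ for some $y\in\cF(\fa,\xi)$.
\end{cor}

\begin{proof}
Write $\cF=\cF(\fa,\xi)$. The conditions are clearly necessary. By (a), the orbits of dimension $D$ are regular. By (b), the point $\chi(\Theta)$ lies in the closure of $\chi(\cF)$. So Theorem \ref{main}(iii) gives a regular orbit meeting $\cF$ and having the same image as $\Theta$. This orbit is $\Theta$.

By Theorem \ref{main}(ii), $\cF$ meets all regular orbits exactly when $\bG\times\cF\to\fg$ is dominant. This means that $[\fg,y]+\fa^\perp=\fg$, or equivalently $\fg^y\cap\fa=0$, for some $y\in\cF$.
\end{proof}

\section{Regular Forms.}\label{regsec}

\subsection{Polarizations.}\label{pol}

A polarization of $\fa$ at $\xi$ is a subalgebra $\fs$ which is a maximal isotropic subspace for the form $\xi([\ ,\ ])$. We use three classical results, valid for every finite dimensional Lie algebra over $\kk$. If $\xi$ is regular, then $\fa^\xi$ is commutative \cite[1.11.7]{D}, and there is a solvable polarization at $\xi$ \cite[1.12.16]{D}. If $\fa$ is solvable, there is a polarization at every $\xi$ \cite[1.12.10]{D}.

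\begin{lemma}
If $\fs$ is a polarization of $\fa$ at $\xi$, then $\cF(\fs,\xi|_\fs)$ lies in the closure of $\bG\cF(\fa,\xi)$.
\end{lemma}

\begin{proof}
The elements of $\bG$ which preserve $\fa$, $\fs$ and $\xi|_\fs$ form a closed subgroup whose Lie algebra contains $\fs$. This group acts on the affine space of extensions of $\xi|_\fs$ to $\fa$. As $\fs$ is maximal isotropic, the direction of this affine space is $\fs\xi$. So the orbit of $\xi$ is open in it. Now take inverse images under $\rho$.
\end{proof}

\subsection{Solvable Subalgebras.}\label{gen}

\begin{lemma}
Let $\fs$ be a subalgebra of a Borel subalgebra $\fb$ of $\fg$. There is a Borel subalgebra $\fb'$ with the following property. For each $x\in\fs\cap\fb'$, some parabolic subalgebra $\fp_x\supset\fb$ has a Levi decomposition $\fl_x+\fm_x$ with $x\in\fz(\fl_x)$ and $\fm_x\subset[\fs,\fs]$.
\end{lemma}

\begin{proof}
Choose $\fb'$ opposite to $\fb$ and such that $\dim(\fs\cap\fb')$ is minimal among all Borel subalgebras. Both conditions are open. Set $\fh=\fb\cap\fb'$ and take $x\in\fs\cap\fb'\subset\fh$.

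The linear map $\fs\oplus\fb'\to\fg$, $(x_1,x_2)\mapsto x_1-gx_2$, has maximal rank at $g=1$. So its derivatives with respect to $g\in\bG$ at this point take its kernel into its image. That is, $[\fg,x]\subset\fs+\fb'$. Hence $[x,\fb]\subset(\fs+\fb')\cap\fb=\fs+\fh$. As $x$ is semisimple,
$$[x,\fb]=[x,[x,\fb]]\subset[\fs,\fs].$$
Since $\fb=\fb^x+[x,\fb]$, the subalgebra generated by $[x,\fb]$ is an ideal of $\fb$. It contains the root vectors of those simple roots which do not vanish on $x$. The ideal of $\fb$ generated by these vectors is the nilradical $\fm_x$ of a parabolic subalgebra, whose Levi factor $\fl_x\supset\fh$ is defined by the remaining simple roots.
\end{proof}

\subsection{The Theorem on Regular Forms.}\label{regthm}

\begin{thm}
Let $\fa$ be a subalgebra of a semisimple Lie algebra $\fg$ and let $\xi\in\fa^*_{reg}$. Then $\cF(\fa,\xi)$ meets every regular orbit of $\fg$ if and only if $\fa$ contains no non-zero ideal of $\fg$.
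\end{thm}

\begin{proof}
If $\fa$ contains a non-zero ideal of $\fg$, all elements of $\cF(\fa,\xi)$ have the same component in that ideal. So the condition is necessary.

Assume that it holds. Let $\fs$ be a solvable polarization at $\xi$, and choose $\fb\supset\fs$ and $\fb'$ as in Lemma \ref{gen}. We claim that $\fs\cap\fb'=0$.

Take $x\in\fs\cap\fb'$. Then $\fm_x\subset\fa$ and $\xi$ vanishes on $\fm_x$. Hence both $\fa^\perp$ and $\cF(\fa,\xi)$ lie in $\fm_x^\perp=\fp_x$. Let $\fp_x^\bullet$ be the dense open set of those $y\in\fp_x$ for which $\ad y$ is invertible on $\fm_x$. By \ref{par}(a), each $y\in\fp_x^\bullet$ is conjugate under $\exp\fm_x$ to an element of $\fl_x$. It therefore commutes with a conjugate $x(y)\in x+\fm_x$ of $x$. This element is semisimple and lies in $\fa\cap\fg^y\subset\fa^{\rho(y)}$.

The set of $y\in\fp_x$ with $\rho(y)$ regular is open, and is non-empty because $\xi$ is regular. Fix such a $y$ in $\fp_x^\bullet$. For $y'\in(y+\fa^\perp)\cap\fp_x^\bullet$, both $x(y)$ and $x(y')$ lie in the commutative algebra $\fa^{\rho(y)}$. Their difference is thus semisimple. It also lies in $\fm_x$, so it is zero. Consequently $x':=x(y)$ commutes with a dense subset of $y+\fa^\perp$, hence with $\fa^\perp$. Equivalently $[x',\fg]\subset\fa$. But $\fg=\fg^{x'}+[x',\fg]$, so the subalgebra generated by $[x',\fg]$ is an ideal of $\fg$. By hypothesis it is zero. Thus $x'=0$ and $x=0$, as claimed.

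Let $h\in\fb'$ be regular semisimple. By the claim there exists $y\in\cF(\fs,\xi|_\fs)$ which agrees with $h$ on $\fb'$. Then $y\in h+[\fb',\fb']$, so $\fg^y$ is a Cartan subalgebra of $\fb'$ and $\fg^y\cap\fs=0$. Hence $\bG\cF(\fs,\xi|_\fs)$ is dense in $\fg$. By Lemma \ref{pol} so is $\bG\cF(\fa,\xi)$. We conclude by Theorem \ref{main}(ii).
\end{proof}

\section{Some Consequences.}

\subsection{The Questions of Fauquant-Millet and Joseph.}\label{answers}

\begin{cor}
Let $\fa$ be a subalgebra of a semisimple Lie algebra $\fg$.
\begin{enumerate}
\item[(i)] $\cN(\fa)_{reg}\subset\rho(\cN(\fg)_{reg})$.
\item[(ii)] If $\fg$ is simple and $\fa\neq\fg$, then $\fa^*_{reg}\subset\rho(\cN(\fg)_{reg})$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (ii) is contained in Theorem \ref{regthm}. For (i), write $\fg=\fg_1\oplus\fg_2$ as a sum of ideals, where $\fg_1$ is the largest ideal contained in $\fa$. Then $\fa=\fg_1\oplus\fa_2$ with $\fa_2=\fa\cap\fg_2$. If $\xi=(\xi_1,\xi_2)\in\cN(\fa)_{reg}$, then $\xi_1$ is regular nilpotent and $\xi_2$ is regular. Apply Theorem \ref{regthm} to $\fa_2\subset\fg_2$.
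\end{proof}

This answers (Q1) and (Q2). In particular \cite[Thm.~10.1]{FJ} holds for all adapted pairs in all types, and \cite[Thm.~11.3]{FJ} holds for all proper truncated biparabolic subalgebras, whatever their index.

\subsection{The Solvable Case.}\label{solv}

For solvable subalgebras, such as a Borel subalgebra or its truncation, the image of the regular nilpotent orbit can be written down.

\begin{prop}
Let $\fa$ be a subalgebra of a Borel subalgebra $\fb$ of $\fg$ and let $\xi\in\fa^*$. Then $\xi\in\rho(\cN(\fg)_{reg})$ if and only if $\xi$ vanishes on $\fa\cap\operatorname{rad}\fp$ for every parabolic subalgebra $\fp\supset\fb$ whose nilradical is contained in $\ker\xi$.
\end{prop}

\begin{proof}
For such $\fp$ every extension of $\xi$ lies in $\fp$. A nilpotent element of $\fp$ is orthogonal to the solvable radical $\operatorname{rad}\fp$. So the condition is necessary.

Conversely, let $\fs$ be a polarization at $\xi$ and take $\fb'$ as in Lemma \ref{gen}. For $x\in\fs\cap\fb'$ one has $\fm_x\subset\ker\xi$ and $x\in\fa\cap\operatorname{rad}\fp_x$, so $\xi(x)=0$. Thus $\xi|_\fs$ has an extension vanishing on $\fb'$, and this extension is nilpotent. By Lemma \ref{pol}, condition (b) of Corollary \ref{maincor} holds for $\Theta=\cN(\fg)_{reg}$. Condition (a) holds too. Indeed $\fa^\perp\supset[\fb,\fb]$ contains a regular element $e$, and for $y\in\cF(\fa,\xi)$ the element $y+te$ is regular for generic $t$.
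\end{proof}

\subsection{Singular Forms.}

The regularity of $\xi$ cannot be dropped from Corollary \ref{answers}(ii), even if one only asks for a nilpotent extension. Let $\fq\subset\mathfrak{sl}_n$, $n>2$, be the parabolic subalgebra with blocks of sizes $1$ and $n-1$. Then $\fq_\Lambda=\mathfrak{sl}_{n-1}\ltimes\kk^{n-1}$ has index one. Let $\xi$ vanish on $\kk^{n-1}$ and have a non-nilpotent restriction to $\mathfrak{sl}_{n-1}$. Every extension of $\xi$ lies in $\fq$ and has a non-nilpotent Levi component. So $\xi\notin\rho(\cN(\fg))$.

\textbf{Remark}. This example shows that \cite[Cor.~11.4]{FJ}, which asserts that $\rho(\cN(\fg))=\fq_\Lambda^*$ in index one, needs to be corrected. The image contains all regular forms but need not contain the singular ones. The two theorems of \cite{FJ} quoted in \ref{problem} are not affected.

\appendix
\section{Index of Notations.}

\begin{tabular}{ll@{\qquad\qquad}ll}
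\ref{problem} & $\rho,\ \chi,\ \cF(\fa,\xi),\ \cN(\fa)$ & \ref{KM} & $\fl_0,\ \mu$\\
\ref{equiv} & $(\fc,\eta),\ \bC,\ \hat\fc$ & \ref{cross} & $\fk_1,\ \fz_1,\ \fz_0,\ S,\ \sigma,\ \varepsilon,\ \cO_1,\ E_1$\\
\ref{struct} & $\ff,\ \fj,\ \fz,\ \omega$ & \ref{weight} & $\nu,\ \bQ,\ \fu_1,\ X$\\
\ref{orbit} & $\fr,\ V,\ \eta_0,\ \pi,\ \pi_i,\ M,\ M^\circ$ & \ref{Z} & $\fl_1,\ \fu,\ \fp_1,\ E,\ d,\ D,\ \lambda_0,\ Z$\\
\ref{K} & $\bP,\ \bL,\ \bN,\ \bK,\ \zeta,\ \theta$ & \ref{family} & $\cY,\ \cY_0,\ \cZ,\ \varphi,\ b$
\end{tabular}

\begin{thebibliography}{BLV}

\bibitem[BeK]{BeK} Y. Benoist and T. Kobayashi, Tempered homogeneous spaces IV, arXiv:2009.10391.

\bibitem[BoK]{BoK} W. Borho and H. Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, Comment. Math. Helv. 54 (1979), 61--104.

\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986), 617--632.

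\bibitem[CE]{CE} M. Colarusso and S. Evens, The complex orthogonal Gelfand-Zeitlin system, arXiv:1808.04424.

\bibitem[CV]{CV} W. Crawley-Boevey and M. Van den Bergh, Absolutely indecomposable representations and Kac-Moody Lie algebras (with an appendix by H. Nakajima), Invent. Math. 155 (2004), 537--559.

\bibitem[D]{D} J. Dixmier, Enveloping Algebras, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[Du]{Du} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques, Acta Math. 149 (1982), 153--213.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).

\bibitem[FJ]{FJ} F. Fauquant-Millet and A. Joseph, Adapted pairs in type $A$ and regular nilpotent elements, arXiv:1306.0529 (numbering as in the version of March 2015).

\bibitem[G]{G} F. Grosshans, Algebraic Homogeneous Spaces and Invariant Theory, Lecture Notes in Math. 1673, Springer, 1997.

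\bibitem[J]{J} A. Joseph, Slices for biparabolic coadjoint actions in type $A$, J. Algebra 319 (2008), 5060--5100.

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978), 299--316.

\bibitem[K1]{K1} F. Knop, Weylgruppe und Momentabbildung, Invent. Math. 99 (1990), 1--23.

\bibitem[K2]{K2} F. Knop, The asymptotic behavior of invariant collective motion, Invent. Math. 116 (1994), 309--328.

\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.

\bibitem[KW]{KW} B. Kostant and N. Wallach, Gelfand-Zeitlin theory from the perspective of classical mechanics I, in: Studies in Lie Theory, Progr. Math. 243, Birkh\"auser, 2006, 319--364.

\bibitem[Li]{Li} G. Liu, Restriction des s\'eries discr\`etes de $SU(2,1)$ \`a un sous-groupe exponentiel maximal et \`a un sous-groupe de Borel, arXiv:1208.0992.

\bibitem[Lo]{Lo} I. Losev, On fibers of algebraic invariant moment maps, arXiv:math/0703296.

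\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, Induced unipotent classes, J. London Math. Soc. (2) 19 (1979), 41--52.

\bibitem[P]{P} D. Panyushev, The index of subalgebras and strange coadjoint orbits, arXiv:2605.28796.

\bibitem[S]{S} A. Seidenberg, Differential ideals in rings of finitely generated type, Amer. J. Math. 89 (1967), 22--42.

\end{thebibliography}

\end{document}
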